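\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\cl}{\mathord{\oplus}}

\title{Composability and Generation of Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is composable if it is contained in a composition of finitely many of its proper subclasses. So far, composability has been decided only for particular families of classes. We decide it for every class with unbounded enumeration: exactly 74 such classes are uncomposable, and we list them. In particular, for a pattern $\sigma$ of length at least three, $\Av(\sigma)$ is composable unless $\sigma$ is $132$, $213$, $231$ or $312$. The proof rests on a factorization theorem, by which every class is generated by subclasses that either come from a fixed finite list or have bounded enumeration.
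\end{abstract}

\section{Introduction}

Composition offers a way to build complicated permutation classes from simple ones. The \emph{product} $AB$ of two classes consists of the compositions $\pi\circ\rho$ of permutations $\pi\in A$ and $\rho\in B$ of equal length. Products describe sorting machines connected in series, and they also have a structural role. For example, Bonnet, Bourneuf, Geniet and Thomass\'e~\cite{BBGT} proved that the permutations avoiding any fixed pattern are products of boundedly many separable permutations.

One may then ask which classes can be built from smaller ones. Following Karpilovskij~\cite{Kar}, we call a class $C$ \emph{composable} if $C\subseteq A_1A_2\cdots A_k$ for some proper subclasses $A_1,\dots,A_k$ of $C$. Karpilovskij proved that $\Av(k\cdots21)$ is composable for $k\ge3$ and that the class of layered permutations is not. He also showed that the layered permutations with at most $k$ layers form a composable class for $k\ge4$, but not for $k=2,3$. Zhang~\cite{Zha} found a composable class that is not contained in a merge of two proper subclasses. By~\cite{BBGT}, every class strictly between the separable permutations and all permutations is composable. In a related direction, Jel\'inek, Opler and Pek\'arek~\cite{JOP} classified classes by the number of factors needed to obtain all permutations of a given length.

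No general criterion for uncomposability has been available, and Zhang~\cite[Section 4]{Zha} asked for one. We give a necessary and sufficient criterion for all classes with \emph{unbounded enumeration}, that is, classes whose number of permutations of length $n$ is not bounded by a constant. Exactly 74 of these classes are uncomposable (Theorem~\ref{thm:main}). The assumption cannot be dropped from this finiteness statement, since infinitely many classes with bounded enumeration are uncomposable.

To this end, we introduce in Section~\ref{sec:gen} a list of 76 \emph{basic} classes. In Section~\ref{sec:fact} we factor permutations under several structural assumptions. In Section~\ref{sec:main} we combine these results to show that every class is generated by its basic subclasses together with subclasses of bounded enumeration, and we verify that all but two basic classes are uncomposable. We also deduce that, up to bounded products and prefix reversals, there are exactly 24 kinds of permutation classes.

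\section{Basics}

We view a permutation as a finite set of points with two linear orders, by \emph{position} and by \emph{value}, and we use compass directions to compare points. For linear orders $O,O'$ on the same set, $[O,O']$ is the permutation that sends the rank of each point in $O$ to its rank in $O'$. Thus $[O,O'']=[O',O'']\circ[O,O']$. A factorization of $\pi$ is therefore a sequence of orders $O_0,\dots,O_k$ leading from the position order to the value order. We call the permutations $[O_{i-1},O_i]$ its \emph{steps}.

Every set of points induces a \emph{pattern}. A \emph{class} is a set of permutations closed under taking patterns, and $\Av(\sigma)$ is the class of permutations that do not have $\sigma$ as a pattern. Restricting all the orders to a subset shows that a product of classes is a class. We write $\iota_n$ and $\delta_n$ for the increasing and the decreasing permutation of length $n$. The classes of increasing, decreasing and all permutations are $I$, $D$ and $S$. By the Erd\H{o}s--Szekeres theorem, every infinite class contains $I$ or $D$. The \emph{reverse} of a class $A$ is $A^r=AD$, and its \emph{complement} is $DA$. The word ``bounded'' always refers to a bound that depends only on the classes under discussion.

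The \emph{inflation} $\tau[\rho_1,\dots,\rho_m]$ replaces the $i$-th point of $\tau$ by a block with pattern $\rho_i$. The \emph{sum} is $\alpha\oplus\beta=12[\alpha,\beta]$ and the \emph{skew sum} is $\alpha\ominus\beta=21[\alpha,\beta]$. We also inflate by classes. In that case blocks may be empty, and a single permutation stands for the class of its patterns. For instance, $1\ominus I$ consists of all $1\ominus\iota_n$ and all $\iota_n$. Let $Q_m$ be the class of inflations of permutations of length at most $m$ by monotone blocks, and let $Q_m^+$ be the subclass in which all the blocks increase.

The \emph{sum closure} $\cl A$ consists of all finite sums of members of $A$. We shall often need the classes
\[
F=\cl 21,\qquad R=\cl(1\ominus I),\qquad B=\cl(I\ominus I),\qquad L=\cl D .
\]
The class $\Sep$ of \emph{separable} permutations is the least class that contains $1$ and is closed under sums and skew sums. The four \emph{Catalan classes} are $\Av(231)$, $\Av(312)$, $\Av(213)$ and $\Av(132)$.

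For $X,Y\in\{I,D\}$, let $X|Y$ consist of the concatenations of a sequence with pattern in $X$ and a sequence with pattern in $Y$. These are the four \emph{V-classes}, and their inverses are the four \emph{H-classes}. Together they are the eight \emph{juxtapositions}. We put $V=I|I$ and $H=V^{-1}$.

Let $h(\pi)$ be the least $r$ such that every initial segment of the value order is a union of at most $r$ position intervals, and let $v(\pi)=h(\pi^{-1})$. A class is \emph{alternation-free} if both $h$ and $v$ are bounded on it. The following facts are standard; compare~\cite{ALR}.

\begin{observation}\label{obs:hv}
The function $h$ is unbounded on a class if and only if the class contains an H-class. Every value interval of $\pi$ is a union of at most $2h(\pi)$ position intervals. Boundedness of $h$ is preserved by products, reversal and sum closure. The symmetric statements hold for $v$ and V-classes. Every proper subclass of a juxtaposition is alternation-free.
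\end{observation}

\begin{proof}
If $h$ is unbounded, we find long sequences of points lying alternately below and above a horizontal line. Two applications of the Erd\H{o}s--Szekeres theorem make both halves monotone, and this yields an H-class. The converse is clear. A value interval is a difference of two initial segments, which gives the second claim and the bound $h(\pi\circ\rho)\le2h(\pi)h(\rho)$. Reversal preserves $h$, and sum closure raises it by at most one. Finally, $h\le 2$ on V-classes, and the patterns of length three show that no V-class contains another.
\end{proof}

A \emph{merge} of classes $A_1,\dots,A_t$ consists of the permutations whose points can be colored so that color $i$ induces a member of $A_i$. A class is \emph{$E$-griddable} if its members can be cut by boundedly many horizontal and vertical lines into cells that induce members of $E$. We use the following four known theorems.

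\begin{theorem}[Vatter {\cite[Theorem 3.1]{Vat}}]\label{thm:grid}
If a class avoids the sum of $m$ copies of $\alpha$ and the skew sum of $m$ copies of $\beta$, then it is $(\Av(\alpha)\cup\Av(\beta))$-griddable.
\end{theorem}

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm:mt}
For every $\sigma$ there is an integer $c\ge1$ such that every $m\times m$ zero-one matrix with more than $cm$ ones contains $\sigma$ among its ones. Moreover, $\Av(\sigma)$ has $2^{O(n)}$ members of length $n$.
\end{theorem}

\begin{theorem}[Bonnet, Bourneuf, Geniet and Thomass\'e~\cite{BBGT}]\label{thm:bbgt}
Every class other than $S$ is contained in $\Sep^k$ for some $k$.
\end{theorem}

Let $W_n$ be the tree of words of length less than $n$ over $\{1,2,3\}$. A \emph{strong subtree of height $n$} in $W_N$ is the image of a map $f\colon W_n\to W_N$ that sends words of equal length to words of equal length, and for which $f(ua)$ always extends $f(u)a$.

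\begin{theorem}[Milliken~\cite{Mil}]\label{thm:mil}
For all $n$ and $r$ there is $N$ with the following property. Whenever the strong subtrees of height $2$ in $W_N$ are colored with $r$ colors, there is a strong subtree of height $n$ in which they all have the same color.
\end{theorem}

\section{Generation and basic classes}\label{sec:gen}

It is easier to work with products in which the identity is always allowed as a factor. We first set up this notion and then describe our list of generators.

\subsection{Generation}

\begin{definition}
A family $\G$ of classes \emph{generates} a class $A$ if $A\subseteq(I\cup G_1\cup\dots\cup G_m)^k$ for some $G_1,\dots,G_m\in\G$ and some $k$.
\end{definition}

Generation is transitive. The classes generated by $\G$ are closed under subclasses, finite unions and products. The inclusion in the definition implies
\begin{equation}\label{eq:prod}
A\subseteq\bigl((I\cup G_1)\cdots(I\cup G_m)\bigr)^k .
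\end{equation}
Since the summands of a sum can be factored simultaneously, we obtain the following.

\begin{observation}\label{obs:par}
If $\G$ generates $A$, then the classes $\cl G$ with $G\in\G$ generate $\cl A$, and the classes $I\oplus G\oplus I$ generate $I\oplus A\oplus I$.
\end{observation}

We call $I\oplus D$, $D\oplus I$, $I\ominus D$ and $D\ominus I$ the \emph{mixed classes}. The members of $I\ominus I=\Av(132,213,321)$ are the \emph{rotations}. A \emph{twist of rank $j$} is a class obtained from $132$, $213$ or $321$ by inflating exactly $j$ entries by $I$. By rotating positions and values at the boundaries of blocks, we can turn any twist into any other twist of the same rank.

\begin{lemma}\label{lem:elem}
\begin{enumerate}[(a)]
\item Each mixed class generates every $Q_m$. Each twist of rank three generates every $Q_m^+$, and so does each of $V$, $H$ and $B$.
\item The class $L$ generates $B$, and $B$ generates every $\cl Q_m^+$.
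\item Each V-class generates $V$, and each H-class generates $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A mixed class contains $D$, so it generates the class $D\oplus I$ of prefix reversals. Three prefix reversals reverse an arbitrary interval, and $2m$ interval reversals produce any member of $Q_m$. A twist of rank three contains the rotations, so it generates $(I\ominus I)\oplus I$. A step from this class moves any interval to the front, and $m$ such steps produce any member of $Q_m^+$. The classes $V$, $H$ and $B$ contain $(I\ominus I)\oplus I$. This proves (a).

Part (b) follows from (a) and Observation~\ref{obs:par}, since $L$ contains $D\oplus I$. For (c), note that $D|D$, $I|D$ and $D|I$ contain $D$, $I\oplus D$ and $D\oplus I$, respectively. Each of them can therefore reverse its own decreasing parts.
\end{proof}

The next lemma assembles a permutation from boundedly many pieces. Versions of part (a) appear in~\cite{Kar} and~\cite{BBGT}.

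\begin{lemma}\label{lem:asm}
Suppose that $\G$ generates $I\oplus E\oplus I$ and every $Q_m^+$.
\begin{enumerate}[(a)]
\item If $\G$ generates $V$ and $H$, then it generates every merge of finitely many copies of $E$.
\item Let $A$ be $E$-griddable. Suppose that $\G$ generates $H$ if $h$ is unbounded on $A$, and that it generates $V$ if $v$ is unbounded on $A$. Then $\G$ generates $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_t$ be the color classes or the cells of a permutation $\pi$. Let $O_0$ and $O_3$ be its position order and its value order. Let both $O_1$ and $O_2$ list $Z_1,\dots,Z_t$ one after another, with each set ordered by position in $O_1$ and by value in $O_2$. Then $[O_1,O_2]=Z_1\oplus\dots\oplus Z_t$ is a product of $t$ members of $I\oplus E\oplus I$.

A step from $H$ moves any subset to the front while keeping the order of the subset and of its complement. Hence $[O_0,O_1]\in H^t$. If the sets $Z_i$ are cells and $h(\pi)\le r$, then each of them is a union of at most $2r$ position intervals, so $[O_0,O_1]\in Q^+_{2rt}$. The step $[O_2,O_3]$ is treated symmetrically.
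\end{proof}

We shall also use the usual analysis of bubble sort~\cite[Section 5.2.2]{Knu}. The \emph{displacement} of $\pi$ is $\max_i|\pi(i)-i|$.

\begin{lemma}\label{lem:bubble}
If each point of $\pi$ has at most $c$ points to its northwest, then $\pi\in R^c$. Every class of bounded displacement is generated by $F$.
\end{lemma}

\begin{proof}
Move each left-to-right maximum to the place just before the next one, and move the last of them to the end. This is a step from $R$. For each point, it decreases the number of points to the northwest by one, unless that number is zero. This proves the first claim.

If $\pi$ has displacement at most $d$, then each point is in at most $4d$ inversions. The procedure only exchanges pairs that are inverted in $\pi$. It therefore takes at most $4d$ steps, each a sum of permutations of length at most $4d+1$. Adjacent transpositions generate the permutations of bounded length, so Observation~\ref{obs:par} shows that $F$ generates their sums.
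\end{proof}

\subsection{Basic classes}

Let $M=I\oplus(1\ominus I)\oplus I$. A step from $M$ moves a single point to a later place. A \emph{seed} is one of the five classes $21$, $1\ominus I$, $I\ominus1$, $I\ominus I$, $D$, or one of the eight juxtapositions.

\begin{definition}\label{def:basic}
The \emph{basic classes} are the following.
\begin{center}
\begin{tabular}{llr}
type & classes & number\\\hline
(B1) & $S$, $\Sep$ and the Catalan classes & 6\\
(B2) & the juxtapositions & 8\\
(B3) & $\cl X$ and $(\cl X)^r$, where $X$ is a seed & 26\\
(B4) & the mixed classes & 4\\
(B5) & $I\ominus I$, $I\oplus21\oplus I$ and their reverses & 4\\
(B6) & the twists of rank two or three, and their reverses & 24\\
(B7) & $M$ and $M^{-1}$ & 2\\
(B8) & the reverses of $M$ and $M^{-1}$ & 2
\end{tabular}
\end{center}
A class is \emph{small} if it is finite, or if it arises from a permutation by inflating a single entry by $I$ or by $D$.
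\end{definition}

Small classes have bounded enumeration, while basic classes do not. Both families are closed under reversal, complement and inversion.

The 76 basic classes are distinct. Those of types (B4)--(B8) lie in $Q_4$ and are told apart by their blocks, and the others lie in no $Q_m$. Only the classes of type (B1) contain both a V-class and an H-class. A juxtaposition is closed under neither sums nor skew sums, and a class of type (B3) is closed under exactly one of the two. Finally, $\cl X$ determines the seed $X$, which consists of the patterns of the sum-indecomposable members of $\cl X$.

\section{Factorizations}\label{sec:fact}

We now prove generation results for classes that omit certain basic classes. The three subsections are independent of one another.

\subsection{Staircases}

We begin with a greedy decomposition. It is a form of the breadth-first layering used by Gy\'arf\'as~\cite{Gya} for circle graphs and by Jel\'inek and Valtr~\cite{JV} for permutations. Jel\'inek and Opler~\cite{JO} color similar greedy runs alternately in $123$-avoiding permutations.

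\begin{lemma}\label{lem:stair}
The points of every permutation can be partitioned into nonempty sets $Z_1,\dots,Z_s$ with the following properties.
\begin{enumerate}[(a)]
\item The union $U_i=Z_1\cup\dots\cup Z_i$ is an initial segment of the position order for odd $i$, and of the value order for even $i$.
\item Each $Z_i$ is a singleton, or some point lies northwest of all of $Z_i$, or some point lies southeast of all of $Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U_0=\emptyset$, and let $i$ be odd. If $U_{i-1}$ is an initial segment in both orders, let $Z_i$ consist of the next point by position. Otherwise let $U_i$ be the least initial segment of the position order that contains $U_{i-1}$. The rightmost point of $U_{i-1}$ then lies southeast of all of $Z_i$. For even $i$, exchange the roles of the two orders.
\end{proof}

We call $Z_1,\dots,Z_s$ the \emph{staircase} of the permutation. Its \emph{columns} $Z_1,Z_2\cup Z_3,\dots$ are consecutive position intervals, and its \emph{rows} $Z_1\cup Z_2,Z_3\cup Z_4,\dots$ are consecutive value intervals. Each $Z_i$ is the intersection of a row and a column. Moreover, $Z_i$ lies southwest of $Z_j$ whenever $j\ge i+2$. The permutation is thus a merge of $Z_1\oplus Z_3\oplus\cdots$ and $Z_2\oplus Z_4\oplus\cdots$.

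Call a class \emph{tame} if it is contained in a merge of finitely many copies of $L^d$ for some $d$. Since $L^d$ is closed under sums and $D\subseteq L$, tameness is preserved by finite unions, merges, sum closure and reversal. It is also preserved by products, as we see by coloring each point with the pair of its colors in the two factors.

Let $T^1_0=\dots=T^4_0=1$, and define
\begin{align*}
T^1_{j+1}&=1\ominus(T^1_j\oplus T^1_j), & T^2_{j+1}&=(T^2_j\oplus T^2_j)\ominus1,\\
T^3_{j+1}&=1\oplus(T^3_j\ominus T^3_j), & T^4_{j+1}&=(T^4_j\ominus T^4_j)\oplus1 .
\end{align*}
Every nonempty $231$-avoiding permutation has the form $(1\ominus\alpha)\oplus\beta$. It follows that $\Av(231)$ is exactly the class of patterns of the permutations $T^1_j$. The other three sequences give the other three Catalan classes. For subclasses of $\Sep$, results in the spirit of the next proposition are due to Albert and Jel\'inek~\cite{AJ}.

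\begin{proposition}\label{prop:tame}
A class is tame if and only if it contains no Catalan class.
\end{proposition}

\begin{proof}
Every red-blue coloring of $T^i_{a+b}$ has a red $T^i_a$ or a blue $T^i_b$. Indeed, suppose that the point added last is red. If $a>0$, apply induction to the two copies of $T^i_{a+b-1}$. Therefore a tame Catalan class would be contained in some $L^d$. This is impossible, because $L^d$ is alternation-free and every Catalan class contains a V-class.

For the converse, we show by induction on $j_1+\dots+j_4$ that the class $A$ of permutations avoiding $T^1_{j_1},\dots,T^4_{j_4}$ is tame. This is trivial if some index is zero. Otherwise, the staircase expresses $\pi\in A$ as a merge of two sums of pieces. By Lemma~\ref{lem:stair}(b), each piece avoids $\alpha\oplus\alpha$ for some $\alpha\in\{T^1_{j_1-1},T^2_{j_2-1}\}$.

Now apply Lemma~\ref{lem:stair} to the reverse of each piece. This expresses the piece as a merge of two skew sums of smaller pieces. Each smaller piece also avoids $\beta\ominus\beta$ for some $\beta\in\{T^3_{j_3-1},T^4_{j_4-1}\}$. By Theorem~\ref{thm:grid}, it is a merge of boundedly many members of $A$, each avoiding $\alpha$ or $\beta$. These form a tame class by induction, and the closure properties show that $A$ is tame.
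\end{proof}

Realizing an arbitrary merge requires both $V$ and $H$. When $h$ is bounded, we can instead reassemble the staircase by local steps.

\begin{proposition}\label{prop:h}
Let $h$ be bounded on a class $A$. Let $\G$ consist of $B$, together with $\cl V$ if $v$ is unbounded on $A$, and together with $L$ if $D\subseteq A$. Then $\G$ generates $A$.
\end{proposition}

\begin{proof}
The members of $\G$ are closed under sums. So if $\G$ generates $E$, it also generates $\cl E$ and $I\oplus E\oplus I$. By Lemma~\ref{lem:asm}(b), it then generates every $E$-griddable subclass of $A$.

A \emph{threshold word} of $\pi$ is obtained by choosing an initial segment of the values, possibly empty or full, and reading the points from left to right. We write $0$ for the points in the segment and $1$ for the others. For an alternating binary word $w$, let $A_w$ consist of the members of $A$ with no threshold word containing $w$ as a subsequence. Since $h$ is bounded, $A=A_w$ for some $w$. We prove by induction on $|w|$ that $\G$ generates $A_w$. If $|w|=1$, then $A_w$ contains only the empty permutation.

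Let $\pi\in A_w$, and suppose first that $w=0u0$. The points to the left of the minimum form a member of $A_{0u}$, and those to its right form a member of $A_{u0}$. Two vertical lines thus give a gridding to which induction applies. For $w=1u1$, we cut at the maximum instead.

Next let $w=1u0$, and consider the staircase of $\pi$. By Lemma~\ref{lem:stair}(b), each $Z_i$ is a singleton or lies in $A_{u0}\cup A_{1u}$. Define $O_0,\dots,O_3$ as in the proof of Lemma~\ref{lem:asm}. The step $[O_1,O_2]=Z_1\oplus\dots\oplus Z_s$ is handled by induction. The step $[O_0,O_1]$ is a sum with one summand for each column. Each $Z_i$ consists of boundedly many position intervals, so this step lies in $\cl Q_m^+$ for a bounded $m$. Likewise, $[O_2,O_3]$ is a sum with one summand for each row. It lies in $\cl V$, and it lies in some $\cl Q_m^+$ if $v$ is bounded. Lemma~\ref{lem:elem}(b) completes this case.

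Finally let $w=0u1$, and consider the staircase of $\pi^r$. Viewed in $\pi$, each $Z_i$ is a singleton or lies in $A_{0u}\cup A_{u1}$. If $D\subseteq A$, then $\G$ generates $D$, so we may factor $\pi^r$ as in the previous case and reverse it. Otherwise $A$ avoids some $\delta_k$. The sets $Z_1,Z_3,\dots$ form a skew sum in $\pi$, and therefore $s\le2k$. The rows and columns then give a bounded gridding to which induction applies.
\end{proof}

\subsection{Stacks}

Suppose that points enter a stack in an order $O$ and leave it in an order $O'$. Then $[O,O']$ avoids $231$. We show that boundedly many such steps suffice for any class that avoids a separable pattern.

We need a coloring lemma for \emph{arcs}, by which we mean intervals on a line with pairwise distinct endpoints. A \emph{segment} is a set of consecutive endpoints. Two disjoint segments are \emph{joined} if some arc has an endpoint in each. The \emph{span} of a set of arcs is the least interval containing them. The proof adapts the pillar method of Davies and McCarty~\cite{DM} and Davies~\cite{Dav}.

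\begin{lemma}\label{lem:pillar}
Let $c\ge1$ be an integer, and consider a finite set of arcs in which any $m$ disjoint segments include at most $cm$ joined pairs, for every $m$. Then the arcs can be partitioned into groups, and the groups colored with $10c+16c^2$ colors, so that the following hold.
\begin{enumerate}[(a)]
\item The arcs of each group have a common point.
\item Of any two groups with the same color, one has a span that contains no endpoint of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a rooted tree of segments. The root contains all the endpoints, and each node with more than one endpoint is partitioned into at least $2$ and at most $4c$ children. A \emph{neighbor} of a node $J$ is a sibling of $J$, or of an ancestor of $J$, that is joined to $J$. We maintain the property that each node has at most $10c$ neighbors.

Scan $J$ from left to right, and close a piece as soon as it is joined to $5c$ neighbors of $J$. Suppose that this produces $m$ pieces. The hypothesis, applied to the pieces and the neighbors, gives $5c(m-1)\le c(m+10c)$, whence $m\le4c$. If $m=1$, split $J$ into two segments arbitrarily. Each child is joined to at most $5c$ neighbors of $J$ and has fewer than $4c$ siblings, so the property is maintained.

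For any two joined children of $J$, the arcs joining them form a group, which we say is \emph{born} at $J$. These groups partition the arcs and satisfy (a). Consider a group that is born at a proper ancestor of $J$ and has an endpoint in $J$. It joins a node containing $J$ to a neighbor of $J$, and this neighbor determines the group. Hence there are at most $10c$ such groups.

Proceeding from the root, give the groups born at $J$ colors that differ from one another and from the colors of these at most $10c$ groups. Two groups of the same color are then born at disjoint nodes, or one is born at a node containing no endpoint of the other. This gives (b).
\end{proof}

\begin{proposition}\label{prop:stack}
Each Catalan class generates every class that does not contain $\Sep$.
\end{proposition}

\begin{proof}
The Catalan classes contain $D$, so they generate one another. Let $K=\Av(231)$. Since $K^{-1}=DKD$, the classes generated by $K$ are closed under reversal, complement and inversion. They are closed under sum closure, because $K$ is closed under sums. They include $D|I$, and hence $V$ and $H$. By Lemma~\ref{lem:asm}(a), they are also closed under merges.

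We prove by induction on $|\sigma|$ that $K$ generates $\Av(\sigma)$ for every separable $\sigma$. The case $\sigma=1$ is trivial, and otherwise we may assume by symmetry that $\sigma=\alpha\oplus\beta$ with $\alpha$ and $\beta$ nonempty. As in~\cite{CJS,JV}, color a point of a $\sigma$-avoiding permutation red if a copy of $\alpha$ lies to its southwest, and blue otherwise. The blue points avoid $\alpha\oplus1$, and the red points avoid $1\oplus\beta$. By symmetry, it suffices to show that if $K$ generates $\Av(\beta)$, then it generates $\Av(1\oplus\beta)$.

Let $\pi$ avoid $1\oplus\beta$, and number its left-to-right minima from left to right. They form a decreasing sequence, so it is enough to factor the remaining points. For such a point $x$, the minima southwest of $x$ are numbered by a nonempty interval of integers $[a,b]$. Represent $x$ by an arc with its left endpoint in $(a-\frac12,a)$ and its right endpoint in $(b,b+\frac12)$. We can choose these so that the right endpoints increase with position and the left endpoints decrease with value.

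Arcs with a common point have a common integer point. They therefore lie northeast of one minimum and avoid $\beta$. Given $m$ disjoint segments, form the $m\times m$ matrix that records which segments contain the left and the right endpoint of some arc. This matrix avoids $1\oplus\beta$, so Theorem~\ref{thm:mt} supplies the hypothesis of Lemma~\ref{lem:pillar}. Since merges are available, we may restrict attention to the groups of one color.

Let $O_0$ be the position order. Push the points onto a stack in this order, and pop each group as soon as all of it has been pushed. By Lemma~\ref{lem:pillar}(b), no two groups alternate in the pattern $GG'GG'$, so the group is on top of the stack at that moment. In the output order $O_1$, the groups are contiguous and sorted by the right ends of their spans. The same procedure turns the value order $O_3$ into an order $O_2$, in which the groups are contiguous and sorted by decreasing left ends. Thus $[O_0,O_1]\in K$ and $[O_2,O_3]\in K^{-1}$.

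The middle step is $[O_1,O_2]=\tau[\rho_1,\dots,\rho_s]$, where each $\rho_i$ is the reverse-complement of a member of $\Av(\beta)$. Any two spans are nested or disjoint, and two groups form an ascent of $\tau$ exactly when the first span lies inside the second. So $\tau$ avoids $132$, since a span cannot lie inside two disjoint spans. Inflating $\tau$ by increasing blocks does not create $132$. Hence the middle step is the product of a member of $\Av(132)$ and $\rho_1\oplus\dots\oplus\rho_s$, and both factors belong to classes generated by $K$.
\end{proof}

\subsection{Moving single points}

It remains to treat classes that may be too poor to exchange two long blocks. We call
\[
(1\ominus I)\oplus I,\qquad I\oplus(I\ominus1),\qquad (I\ominus1)\oplus I,\qquad I\oplus(1\ominus I)
\]
the four \emph{end moves}. They are twists of rank two. In this order, their steps move the first point anywhere, the last point anywhere, any point to the front, and any point to the back. Each of them generates all rearrangements of boundedly many points at its own end.

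\begin{proposition}\label{prop:move}
Let $A$ be a class avoiding $\delta_k$ and $\iota_k\ominus\iota_k$. Then $A$ is generated by its subclasses of the following kinds: $F$, $R$, $R^{-1}$, $M$, $M^{-1}$, $I\oplus21\oplus I$, end moves, finite classes, and classes obtained by inflating one entry of a permutation by $I$.
\end{proposition}

\begin{proof}
Let $\pi\in A$ have length $n$, and write $p(x)$ and $q(x)$ for the position and the value of a point $x$. Put $c=k^2$. For each $t$, the points with $p\le t<q$ and the points with $q\le t<p$ are equal in number and form a skew sum. We say that these points \emph{cross} $t$. Any $c$ points contain $\iota_k$, so fewer than $c$ points cross $t$ in each direction. Consequently:
\begin{quote}
$(*)$ The points with both coordinates in a given subinterval of $\{1,\dots,n\}$ of size $\ell$ contain an increasing sequence of length at least $(\ell-2c)/k$.
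\end{quote}

\emph{Case 1: $I\oplus21\oplus I\subseteq A$.} Adjacent transpositions are then available. For a large constant $N$, call $x$ a \emph{rise} if $q(x)-p(x)>N$, and a \emph{fall} if $p(x)-q(x)>N$. Given a rise $x$, apply $(*)$ to the intervals before $p(x)$, between $p(x)$ and $q(x)$, and after $q(x)$. If $N$ is large enough, we obtain the following two facts.
\begin{enumerate}[(i)]
\item For each rise $x$, the class $A$ contains $1\ominus I$, preceded by a summand $I$ if $p(x)>N$, and followed by a summand $I$ if $q(x)\le n-N$.
\item If $R\not\subseteq A$, then $\pi$ has boundedly many rises.
\end{enumerate}
To see (ii), note that each integer lies in at most $2c$ of the intervals $[p(x),q(x)]$ given by rises. Many rises would thus give many disjoint intervals, and hence a long sum of long members of $1\ominus I$. We choose $N$ so that the symmetric facts hold for falls.

Give each point the key $p(x)$, and order the points by their keys. We change the keys to $q(x)+\frac12$ in three phases: first for the rises, then for the falls, and then for the other points. At all times the keys are distinct, and the rank of a point differs from its key by at most $c+1$.

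In the first phase, a point $y$ is overtaken only by points that cross $p(y)-1$. If $R\subseteq A$, Lemma~\ref{lem:bubble} therefore handles the whole phase. Otherwise, by (ii), we may move the rises one at a time. Up to boundedly many adjacent transpositions, each move is a step from the class given by (i). The second phase is symmetric, since a point is passed only by falls that cross the integer part of its key.

The third phase has bounded displacement, so Lemma~\ref{lem:bubble} handles it if $F\subseteq A$. Otherwise $A$ contains neither $R$ nor $R^{-1}$, so there are boundedly many rises and falls, each in boundedly many inversions of this step. Every other inversion of the step is an inversion of $\pi$ between two points with $|p-q|\le N$. Many such inversions would give a long sum of copies of $21$ in $\pi$. So the step has boundedly many inversions, and adjacent transpositions generate it.

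\emph{Case 2: $I\oplus21\oplus I\not\subseteq A$.} Choose $N$ so that $A$ avoids $\iota_N\oplus21\oplus\iota_N$. Also require that, for each end move not contained in $A$, the member with two blocks of length $N$ is not in $A$. By $(*)$, there is a constant $N'$ such that the points with both coordinates in $(N',n-N']$ increase. The at most $4N'$ other points cut this sequence into at most $8N'+1$ blocks, each an interval in both orders.

Short permutations form a finite class, so assume that $n$ is large. Let $J_1$ be the first $N$ points of the first block of size at least $N$, and let $J_2$ be the last $N$ points of the last such block. Call a position or a value \emph{inner} if it lies between $J_1$ and $J_2$, and \emph{outer} if it lies before $J_1$ or after $J_2$. There are boundedly many outer positions and values.

The points with two inner coordinates increase, by the choice of $N$. The points with two outer coordinates, together with one point with two inner coordinates, form one of finitely many patterns. The permutation $\pi$ contains this pattern with the latter point inflated by $\iota_{n-O(1)}$. Since $n$ is large, $A$ contains the class $P$ in which this point is inflated by $I$. Finally, a point with exactly one outer coordinate forms, together with $J_1$ and $J_2$, a member of the end move that takes it from or to the relevant end. This end move is therefore contained in $A$.

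We now factor $\pi$. First, move the points with outer position and inner value one at a time between $J_1$ and $J_2$, so that all points with inner value appear there in increasing order. Next, one step from $P$ puts the points with two outer coordinates in their final order and on their final sides. Last, move the points with inner position and outer value one at a time to their final places. Each of these boundedly many moves is generated by an end move contained in $A$.
\end{proof}

With the help of rotations, we can weaken the assumption on $A$.

\begin{proposition}\label{prop:rot}
If a class $A$ avoids $\delta_k$ and contains no twist of rank three, then it is generated by its basic and small subclasses.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:move}, we may assume that $A$ contains $I\ominus I$. Increase $k$ so that $A$ avoids $\tau[\iota_k,\iota_k,\iota_k]$ for $\tau=132,213,321$. Put $N=8k^2+8k$. We claim that each $\pi\in A$ avoids $\iota_N\ominus\iota_N$ after a suitable rotation of its values.

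We may assume that $|\pi|\ge 8k^2$. The first $8k^2$ positions contain an increasing sequence of length $8k$, with halves $Y_1$ and $Y_2$. Rotate the values at a threshold between $Y_1$ and $Y_2$, and suppose that the result contains $\iota_N\ominus\iota_N$. To the right of $Y_2$ we then find increasing sequences $Y_3$ and $Y_4$ of length $4k$, each on one side of the threshold, with $Y_3$ northwest of $Y_4$ after the rotation.

Any four disjoint sets of $4k$ numbers have subsets of size $k$ with disjoint convex hulls. Choose such subsets of $Y_1,\dots,Y_4$ with respect to their values in $\pi$. In $\pi$ they form an inflation of a permutation avoiding $132$, $213$ and $321$, that is, of a rotation. They still form an inflated rotation after the values are rotated. But then there are two descents, from $Y_1$ to $Y_2$ and from $Y_3$ to $Y_4$. This contradiction proves the claim.

Let $A'=(I\ominus I)A\cap\Av(\iota_N\ominus\iota_N)$. Then $A\subseteq(I\ominus I)A'$, and $A'$ avoids $\delta_{2k}$. It remains to generate each subclass of $A'$ listed in Proposition~\ref{prop:move}. Every member of $A'$ becomes a member of $A$ when its values are rotated at a single threshold. This leaves at least half of any long sum or block on one side. Hence, if $A'$ contains $F$, $R$ or $R^{-1}$, then so does $A$. Similarly, if $A'$ contains a twist of rank $j\le2$, then $A$ contains a twist of rank $j$. The latter is basic or small, and together with the rotations it generates all twists of rank $j$.

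This deals with the end moves. It also deals with $M$ and $M^{-1}$, each of which contains an end move and is generated by the four end moves. The class $I\oplus21\oplus I$ contains the twist $21\oplus I$, and it is generated by this twist and the rotations.

A class with one entry inflated by $I$ is turned into some $\beta\oplus I$ by rotating positions and values. If $\beta$ is increasing, the class consists of rotations. Otherwise it contains a twist of rank one. We can then generate $I\oplus21\oplus I$, and hence $\beta\oplus I$. Finally, a finite subclass of $A'$ is obtained by rotating a finite subclass of $A$.
\end{proof}

\section{Main result}\label{sec:main}

We first combine the preceding propositions into a factorization theorem for arbitrary classes.

\begin{theorem}\label{thm:fact}
Every permutation class is generated by its basic and small subclasses.
\end{theorem}

\begin{proof}
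Let $\G$ be the family of basic and small subclasses of a class $C$. The claim is trivial for $C=S$. It follows from Theorem~\ref{thm:bbgt} if $C$ is any other class containing $\Sep$. It follows from Proposition~\ref{prop:stack} if $C$ contains a Catalan class but not $\Sep$. So assume that $C$ contains no Catalan class.

A long increasing and a long decreasing sequence have long subsequences that are separated in both position and value. Therefore, if $C$ contains no mixed class, each of its members avoids $\delta_k$ or $\iota_k$, for some fixed $k$. We may treat these two subclasses separately. The second is finite unless $D\in\G$, and in that case we may reverse it. We can thus assume that $C$ contains a mixed class or avoids some $\delta_k$. In the latter case, Proposition~\ref{prop:rot} lets us assume that $C$ contains a twist of rank three.

Let $\E$ be the family of classes $E$ such that $\G$ generates $I\oplus E\oplus I$. By Observation~\ref{obs:par}, $\E$ contains every class that it generates. It contains every sum-closed class generated by $\G$. By Lemma~\ref{lem:elem}(a), it contains every $Q_m^+$, and it contains $D$ whenever $D\subseteq C$. In particular, if $C$ contains $\cl X$ or $(\cl X)^r$ for a seed $X$, then $\cl X\in\E$.

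By Lemmas~\ref{lem:elem}(c) and~\ref{lem:asm}(b), it suffices to show that $C$ is $E$-griddable for some $E\in\E$. We may construct the gridding in several rounds, by subdividing the cells of the previous round.

If $L\in\E$, put $A=C$. Otherwise $C$ contains neither $L$ nor $L^r$, so Theorem~\ref{thm:grid} gives a gridding in which each cell avoids $\delta_k$ or $\iota_k$, for some $k$. Cells of the second kind are needed only if $D\subseteq C$, and then $\E$ is closed under reversal. It is therefore enough to treat $A=C\cap\Av(\delta_k)$ and, if $D\subseteq C$, also $A=C^r\cap\Av(\delta_k)$. In all these cases, $D\subseteq A$ implies $L\in\E$. Moreover, $\cl X\in\E$ whenever $A$ contains $\cl X$ or its reverse for a seed $X$.

Suppose that $A$ contains both a V-class and an H-class. Then so does $C$, and $\G$ generates $V$ and $H$. By Lemma~\ref{lem:asm}(a), it generates every $\Av(\delta_j)$, which is a merge of $j-1$ copies of $I$. These classes are closed under sums, so they belong to $\E$, and so do $V,H\subseteq\Av(321)$. If $D\not\subseteq A$, we conclude that $A\in\E$. Otherwise $L\in\E$. The class $A$ is tame by Proposition~\ref{prop:tame}, so it is generated by $V$, $H$ and $L$. Again $A\in\E$.

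By symmetry, we may now assume that $h$ is bounded on $A$. If $A$ contains $\cl X$ or $(\cl X)^r$ for a V-class $X$, then $\E$ contains $\cl V$ and its subclass $B$. Proposition~\ref{prop:h} then gives $A\in\E$. Otherwise, apply Theorem~\ref{thm:grid} once for each V-class, with $\alpha=\beta$ a suitable member of that class. The resulting cells lie in an alternation-free subclass $A'$ of $A$. If $B\in\E$, then $A'\in\E$ by Proposition~\ref{prop:h}.

Finally, suppose that $B\notin\E$. Then $L\notin\E$, so $A'$ avoids some $\delta_k$, and $A'$ does not contain $B$. Increase $k$ if necessary, and apply Theorem~\ref{thm:grid} with $\alpha=\iota_k\ominus\iota_k$ and $\beta=1$. The cells now lie in a subclass of $A$ to which Proposition~\ref{prop:move} applies. Each generator listed there is either some $\cl X\subseteq A$ with $X$ a seed, or a subclass of some $Q_m^+$. Hence it belongs to $\E$.
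\end{proof}

Our next goal is to decide which basic classes are composable. For type (B3) we need another invariant of products. Let $Y$ be an alternation-free class containing $I$. Call a class \emph{piecewise $Y$} if, for some $d$, each of its members can be cut into at most $d$ position intervals that induce members of $Y^d$.

\begin{lemma}\label{lem:piece}
A product of piecewise $Y$ classes is piecewise $Y$. A piecewise $Y$ class that is closed under sums, or under skew sums, is contained in some $Y^d$.
\end{lemma}

\begin{proof}
Consider orders $O_0,O_1,O_2$. Let $U$ be an $O_0$-interval on which $[O_0,O_1]$ lies in $Y^d$, and let $U'$ be an $O_1$-interval on which $[O_1,O_2]$ lies in $Y^d$. By Observation~\ref{obs:hv}, $U\cap U'$ is a union of boundedly many $O_0$-intervals. On each of them, $[O_0,O_2]$ lies in $Y^{2d}$. This proves the first claim. For the second, if a sum or skew sum of $d$ copies of $\rho$ is cut into at most $d$ position intervals, then one copy remains whole.
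\end{proof}

\begin{proposition}\label{prop:prime}
The basic classes of types (B1)--(B7) are uncomposable, and those of type (B8) are composable.
\end{proposition}

\begin{proof}
\emph{Type (B1).} By Theorem~\ref{thm:mt}, a product of classes other than $S$ has $2^{O(n)}$ members of length $n$, so it is not $S$. A proper subclass of a Catalan class contains no Catalan class. By Proposition~\ref{prop:tame}, a product of such subclasses is tame, and it therefore contains no Catalan class either.

Suppose that $\Sep\subseteq A_1\cdots A_k$, where each $A_i$ omits a separable permutation of length at most $n$. Order the words of $W_N$ lexicographically, with prefixes first. Use the alphabet order $1<2<3$ for positions and $1<3<2$ for values. The resulting permutation is separable, so it has a factorization $O_0,\dots,O_k$ with one step from each of the given classes.

The three leaves of a strong subtree of height $2$ correspond to the three letters. Color the subtree by the orders $\prec_0,\dots,\prec_k$ that $O_0,\dots,O_k$ induce on these letters. For large $N$, Theorem~\ref{thm:mil} gives a monochromatic strong subtree of height $n+1$, whose leaves we identify with $\{1,2,3\}^n$. Any two of these leaves lie in a strong subtree of height $2$ rooted at their last common ancestor. Hence $O_i$ orders the leaves lexicographically according to $\prec_i$.

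Since $[\prec_0,\prec_k]=132$ is not monotone, some $\rho=[\prec_{i-1},\prec_i]$ is not monotone. The step $[O_{i-1},O_i]$ contains the $n$-fold iterated inflation of $\rho$. As $\rho$ contains both $12$ and $21$, this step contains every separable permutation of length at most $n$, a contradiction.

\emph{Type (B2).} By Observation~\ref{obs:hv}, a product of proper subclasses of a juxtaposition is alternation-free.

\emph{Type (B3).} After taking inverses if necessary, we may assume that the seed $X$ is not an H-class. Each member of $X$ is then a concatenation of two monotone sequences. Suppose that $\cl X$ or its reverse is contained in a product of proper subclasses. Any two members of $X$ are patterns of a third. So there are $\xi\in X$ with $|\xi|\ge2$ and a number $m$ such that all these subclasses, reversed in the second case, avoid the sum of $m$ copies of $\xi$.

Put $X'=X\cap\Av(\xi)$ and $Y=\cl X'\cup(\cl X')^r$. The class $Y$ is alternation-free. A member of one of our subclasses has fewer than $m$ summands outside $X'$, and each of these can be cut into two monotone pieces. So the subclasses are piecewise $Y$, and Lemma~\ref{lem:piece} gives $\cl X\subseteq Y^d$ for some $d$. Up to reversal, every member of $Y^d$ is a product of $d$ members of $\cl X'$ or their reverse-complements. This is impossible for each seed:
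\begin{itemize}
\item If $X=21$, then $Y^d$ contains only monotone permutations.
\item If $X$ is $1\ominus I$, $I\ominus1$ or $D$, then $\cl X'$ has bounded displacement. So each member of $Y^d$, or its reverse, has bounded displacement. This fails for $\rho\oplus1$, where $\rho\in X$ is long and sum-indecomposable.
\item If $X=I\ominus I$, then the members of $\cl X'$ of length $n$ have $O(n)$ inversions. So each member of $Y^d$, or its reverse, has $O(n)$ inversions. This fails for $\iota_n\ominus\iota_n$.
\item If $X$ is a V-class, then $Y^d$ is alternation-free, while $X$ is not.
\end{itemize}

\emph{Types (B4) and (B5).} Each of these classes has two inflated entries. In a proper subclass, every non-monotone member has one of the two blocks of bounded length. So proper subclasses have bounded enumeration, and so do their products.

\emph{Type (B6).} Let $t(\pi)$ count the triples of points forming $132$, $213$ or $321$. These are the triples on which the two orders of $\pi$ induce opposite cyclic orders. Reversal complements this set of triples, so $t^*(\pi)=\min(t(\pi),t(\pi^r))$ satisfies $t^*(\pi\circ\rho)\le t^*(\pi)+t^*(\rho)$.

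In a twist of rank $j$, the number $t$ is the product of the three block sizes. Thus the maximum of $t^*$ over the members of length $n$ is $\Theta(n^j)$. In a proper subclass, one of the blocks is empty or one of the inflated blocks is bounded. So $t^*=O(n^{j-1})$ on proper subclasses and on their products. The same argument applies to the reversed twists.

\emph{Type (B7).} By symmetry it suffices to treat $M$. Put $\mu_m=\iota_m\oplus(1\ominus\iota_m)\oplus\iota_m$. Any finitely many proper subclasses of $M$ avoid a common $\mu_m$. Suppose that $\mu_N$, where $N=(k+1)(m+1)$, is a product of $k$ steps from $M\cap\Av(\mu_m)$. Follow the point that goes from rank $N+1$ to rank $2N+1$. Its rank decreases by at most one in each step, so it always lies between $N+1-k$ and $2N+1+k$. The point therefore always has at least $m$ points on each side, and each step advances it by less than $m$. Its total advance is less than $km<N$, a contradiction.

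\emph{Type (B8).} Let $P_1=(1\ominus I)\oplus I$ and $P_2=I\oplus(1\ominus I)$, which are proper subclasses of $M$. A step from $DP_2D=(I\ominus1)\oplus I$ moves any point to the front, and a step from $P_1$ then moves it anywhere. Hence $M\subseteq P_1DP_2D$ and
\[
M^r\subseteq P_1DP_2=P_1^r\,P_2^r\,D .
\]
The three factors on the right are proper subclasses of $M^r$. The other class is symmetric.
\end{proof}

We can now complete the classification.

\begin{theorem}\label{thm:main}
A permutation class with unbounded enumeration is uncomposable if and only if it is one of the 74 basic classes of types (B1)--(B7).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:prime}, it remains to prove that a class $C$ is composable if it has unbounded enumeration and is not basic. Theorem~\ref{thm:fact} shows that $C$ is generated by proper subclasses $G_1,\dots,G_m$.

Suppose first that $I\subseteq C$. If every $I\cup G_i$ is a proper subclass of $C$, then~\eqref{eq:prod} shows that $C$ is composable. Otherwise $C=I\cup G_i$ for some $i$. The class $G_i$ is then infinite and does not contain $I$, so it contains $D$. Consequently $C\subseteq G_i(I\cup D)$, and both factors are proper subclasses of $C$.

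If $I\not\subseteq C$, then $D\subseteq C$. The class $C^r$ contains $I$ and is not basic, so $C^r\subseteq A_1\cdots A_k$ for some proper subclasses $A_i$ of $C^r$. As in~\cite{Kar}, this gives $C\subseteq A_1^rDA_2^rD\cdots DA_k^r$, a product of proper subclasses of $C$.
\end{proof}

\begin{corollary}
Let $\sigma$ have length at least three. Then $\Av(\sigma)$ is composable if and only if $\sigma\notin\{132,213,231,312\}$.
\end{corollary}

\begin{proof}
The class $\Av(\sigma)$ contains both a V-class and an H-class. If it is basic, it therefore has type (B1). The only classes of this type defined by a single pattern are the Catalan classes.
\end{proof}

Theorem~\ref{thm:fact} also tells us when one class can simulate another in boundedly many steps. Call two classes \emph{equivalent} if each is generated by the other together with the class $D\oplus I$ of prefix reversals.

\begin{corollary}
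Every permutation class is equivalent to exactly one of the following 24 classes:
\begin{itemize}
\item $Y$, $Y\cup V$ and $Y\cup H$, where $Y$ is one of $I$, $F$, $R$, $B$, $L$;
\item $\cl V$, $\cl H$ and $V\cup H$, and the union of each of these with $L$;
\item $\Av(231)$, $\Sep$ and $S$.
\end{itemize}
\end{corollary}

\begin{proof}
Prefix reversals generate every $Q_m$. By Theorem~\ref{thm:fact}, every class is therefore equivalent to a union of some of the classes $I$, $F$, $R$, $B$, $L$, $V$, $H$, $\cl V$, $\cl H$, $\Av(231)$, $\Sep$ and $S$. Here we use that $\cl X$ is equivalent to $\cl V\cup L$ for every V-class $X\ne V$, and symmetrically for H-classes.

In the chain $I,F,R,B,L$, each class generates the preceding one. The class $\cl V$ contains $V$ and $B$, and $\cl H$ contains $H$ and $B$. The union $V\cup H$ generates both $\cl V$ and $\cl H$. The class $\Av(231)$ generates $V$, $H$ and $L$, and $\Av(231)\subseteq\Sep\subseteq S$. These relations reduce the possible unions to the stated list.

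It remains to separate the listed classes. Boundedness of $h$ prevents a class from generating $H$, and boundedness of $v$ prevents it from generating $V$. The classes $V$, $H$ and $D\oplus I$ generate only merges of boundedly many monotone sequences, so they do not generate $L$.

For $Y$ in the chain, the classes $Y\cup V$ and $D\oplus I$ are piecewise $Y\cup Y^r$. Lemma~\ref{lem:piece} and the four arguments for type (B3) show that they do not generate $\cl V$. They also show that the next class in the chain is not generated when $Y$ is $I$, $F$ or $R$. The case $Y=B$ was covered above, and the statements for $H$ are symmetric. Finally, the arguments for type (B1) show that $V\cup H\cup L$, $\Av(231)$, $\Sep$ and $S$ are pairwise inequivalent.
\end{proof}

\section{Further directions}

We have not classified the uncomposable classes with bounded enumeration, and there are infinitely many of them. For example, suppose that $\alpha$ does not end with its maximum. In a proper subclass of $\alpha\oplus I$, all sufficiently long permutations fix the position $|\alpha|$. Hence $\alpha\oplus I$ is uncomposable. An explicit description of all such examples would complete the picture.

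Our proofs make no attempt to minimize the number of factors. It would be interesting to know whether one absolute constant bounds the number of proper subclasses needed for every composable class with unbounded enumeration. Even for $\Av(\sigma)$, we do not know in general when two factors suffice.

\end{document}
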